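\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,float}
\newcommand{\bb}{\mathbb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Cycles on supersingular Fermat varieties]{Elementary divisors and the integral Tate conjecture for supersingular Fermat varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Tate conjecture, at every prime including the characteristic $p$, for the Fermat hypersurfaces over $\ov{\bb F}_p$ whose degree divides $p^f+1$ for some $f$. In degree $p^f+1$ we find the elementary divisors of the lattice of algebraic cycles and of the sublattice spanned by linear subspaces, and we decide when the two lattices are equal.
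\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a smooth projective variety over $\Bbbk=\ov{\bb F}_p$, and let $W$ be the ring of Witt vectors of $\Bbbk$. A cycle of codimension $i$ on $Y$ has a class in $H^{2i}(Y,\bb Z_\ell(i))$ for each prime $\ell\neq p$. It also has a class in the crystalline cohomology group $H^{2i}(Y/W)$, and the Frobenius operator $F$ multiplies this class by $p^i$. The \emph{Tate conjecture} describes the span of these classes after tensoring with $\bb Q$ (cf. \cite{Ta}). The \emph{integral Tate conjecture} asks for the same description without denominators. It is false in general (cf. \cite{CTS}), so the problem is to decide it for particular varieties.

One of Tate's original examples is the Fermat hypersurface $X$ of dimension $2m$ and degree $q+1$, where $q=p^f$. Its linear subspaces of dimension $m$ are the generators of a Hermitian polar space. They span a sublattice $\cL$ of the lattice $\cN$ of $m$-cycles modulo numerical equivalence. Shimada \cite{Sh} proved that the rank of $\cL$ is the middle Betti number and that its discriminant is a power of $p$, up to sign. This settles the integral Tate conjecture for $X$ at all $\ell\ne p$, and leaves two questions at the prime $p$.
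\begin{enumerate}
\item[(I)] Does every $y\in H^{2m}(X/W)$ with $Fy=p^my$ lie in $\cN\otimes\bb Z_p$?
\item[(II)] Is $\cL=\cN$?
\end{enumerate}
For surfaces, (I) follows from the theory of divisors (cf. \cite{Mi}), and (II) has been checked in small degrees (cf. \cite{SSL}). Dummigan and Tiep \cite{DT} studied related lattices for unitary groups by cohomological methods. Dummigan \cite{Du} and Ulmer \cite{Ul} used crystalline cohomology to treat similar questions about Mordell--Weil groups, where only divisors are involved. To the best of our knowledge, (I) has remained open for $m\geq2$, and (II) has remained open even for surfaces.

We answer both questions for all $q$ and $m$. The answer to (I) is always yes. More generally, the integral Tate conjecture holds at every prime for all Fermat hypersurfaces of degree dividing some $p^f+1$. These are the supersingular Fermat varieties of Shioda and Katsura \cite{SK}. The answer to (II) is yes for $q=p$ and $q=p^2$, and otherwise no, apart from three surfaces in characteristic $2$. The statements are in \S\ref{results}, and the parameters that occur in them are introduced in \S\ref{nota}.

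Our method comes from the computation of the Smith and critical groups of polar graphs by Pantangi and Sin \cite{PS}. It has two ingredients, which we put in a suitable form in \S\ref{snf}. The first is that lower bounds for elementary divisors are exact as soon as they account for the whole determinant. The second is that divisibility by a power of a prime defines a submodule for the group of the form. So what is known about one vector holds throughout a composition factor.

In \S\ref{gram} to \S\ref{linear} we apply the first ingredient to $\cL$. The bounds come from monomial functions and Stickelberger's theorem, as in Chandler, Sin and Xiang \cite{CSX}. In \S\ref{alg} we apply the second ingredient to $\cN$. The equation $Fy=p^my$ forces a certain divisibility in each eigenspace of the diagonal torus, by a calculation like those of \cite{Du} and \cite{Ul}. The difficulty is to find cycles that attain this bound. We show that the action of the unitary group, combined with the join construction of \cite{SK}, transfers the problem to an eigenspace in a power of the Fermat curve. There the bound is attained by a product of graphs of the Frobenius morphism. The proofs are completed in \S\ref{equal} and \S\ref{last}.

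\section{Definitions and Notation}\label{nota}
Fix $q=p^f$ with $f\geq1$, and put $d=q+1$. For $r\geq2$ let $X_r\subset\bb P^{r-1}_\Bbbk$ be the hypersurface $x_1^d+\dots+x_r^d=0$, with hyperplane class $h$. Fix $m\geq1$, and put
\[
g=m+1,\qquad X=X_{2g},\qquad C=X_3.
\]
The \emph{elementary divisors} of a lattice are those of the Gram matrix of a basis. We write $v$ for the valuation with $v(p)=1$, $[z]\in W$ for the Teichm\"uller lift of $z\in\Bbbk$, and $s_p$ for the sum of the digits in base $p$.

A sequence $\delta=(\delta_j)_{j\in\bb Z}$ is \emph{antiperiodic} if $\delta_{j+f}=-\delta_j$ for all $j$. We specify it by $(\delta_0,\dots,\delta_{f-1})$, and put
\[
\|\delta\|=|\delta_0|+\dots+|\delta_{f-1}|,\qquad
\rho(\delta)=\max_j\,(\delta_j+\delta_{j+1}+\dots+\delta_{j+f-1}).
\]
Then $0\le\rho(\delta)\leq\|\delta\|$ and $\rho(-\delta)=\rho(\delta)$.

Let $\fA_r$ be the set of $\alpha\in\{1,\dots,q\}^r$ with $\sum\alpha_i\equiv0\pmod d$. We regard the $\alpha_i$ as nonzero residues modulo $d$, so that $p\alpha$ and $-\alpha$ are defined. Concatenation is written $\alpha*\beta$. The \emph{type} of $\alpha$ is the sequence
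\begin{equation}\label{type}
\delta_j(\alpha)=\sum_{i=1}^r\left(\left\langle\frac{p^j\alpha_i}{d}\right\rangle-\frac12\right),
\end{equation}
where $\langle\ \rangle$ denotes the fractional part. It is antiperiodic, its terms lie in $\frac r2+\bb Z$, and it is additive under concatenation. It is an analogue of the types of Bardoe and Sin \cite{BS}.

Write $\alpha_i-1=\sum_{j=0}^{f-1}\alpha_{ij}p^j$ in base $p$, and call $\lambda_j=\sum_i\alpha_{ij}$ the \emph{column sums} of $\alpha$. Let $c_r(\lambda)$ be the coefficient of $z^\lambda$ in $(1+z+\dots+z^{p-1})^r$.

\begin{lemma}\label{types}
The following hold.
\begin{enumerate}
\item For $\alpha\in\fA_r$ of type $\delta$ and $0\le j<f$, we have
$\lambda_{f-1-j}=\frac{r(p-1)}2+p\delta_j-\delta_{j+1}$. For fixed $r$, the type and the column sums determine each other.
\item If $\delta$ is antiperiodic with terms in $\frac r2+\bb Z$, the number of elements of $\fA_r$ of type $\delta$ is
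$\prod_{j=0}^{f-1}c_r\bigl(\frac{r(p-1)}2+p\delta_j-\delta_{j+1}\bigr)$.
\item Every antiperiodic sequence with terms $\pm\frac12$ is the type of an element of $\fA_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\alpha_i/d=((\alpha_i-1)q+(q-\alpha_i))/(q^2-1)$. So the expansion of $\alpha_i/d$ in base $p$ begins with the digits $\alpha_{i,f-1},\dots,\alpha_{i,0}$, and
\[
p\langle p^j\alpha_i/d\rangle-\langle p^{j+1}\alpha_i/d\rangle=\alpha_{i,f-1-j}.
\]
Summing over $i$ gives the formula in (1). The column sums determine $\delta$ because an antiperiodic solution of $p\xi_j=\xi_{j+1}$ is zero.

This argument applies to all $\alpha\in\{1,\dots,q\}^r$, with $\delta$ defined by \eqref{type}. Such an $\alpha$ lies in $\fA_r$ exactly when $\delta_0\in\frac r2+\bb Z$. So (2) follows by choosing the digits column by column. Part (3) follows from (2), since $\frac{p+1}2\le\frac{3(p-1)}2$.
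\end{proof}

For an antiperiodic sequence $\delta$ of integers, the number of elements of $\fA_{2g}$ of type $\delta$ is therefore
\[
\mu(\delta)=\prod_{j=0}^{f-1}c_{2g}\bigl(g(p-1)+p\delta_j-\delta_{j+1}\bigr).
\]
We call $\delta$ \emph{admissible} if $\mu(\delta)\neq0$, that is, if $|p\delta_j-\delta_{j+1}|\le g(p-1)$ for all $j$. The middle Betti number of $X$ is $1+|\fA_{2g}|$, and $|\fA_{2g}|=(q^{2g}+q)/d$.

\section{Main Results}\label{results}
Theorem \ref{T} answers question (I), Theorem \ref{E} gives the elementary divisors of both lattices, and Theorem \ref{G} answers question (II).

\begin{theorem}\label{T}
Let $Y$ be a Fermat hypersurface over $\ov{\bb F}_p$ of positive dimension, whose degree divides $q+1$. For every $i$ and every prime $\ell\neq p$, the cycle maps
\[
CH^i(Y)\otimes\bb Z_\ell\to H^{2i}(Y,\bb Z_\ell(i)),\qquad
CH^i(Y)\otimes\bb Z_p\to H^{2i}(Y/W)^{F=p^i}
\]
are surjective. The second map is also surjective when $Y$ is a finite product of such hypersurfaces, with the same $q$.
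\end{theorem}

\begin{theorem}\label{E}
All elementary divisors of $\cL$ and $\cN$ are powers of $p$. The multiplicity $e_i$ of $p^i$ is given in Table \ref{tabE}, where the sums run over admissible $\delta$. For both lattices, $e_0=1+c_{2g}(g(p-1))^f$.
\end{theorem}

\begin{table}[H]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Lattice & Arithmetic conditions & Multiplicity of $p^i$, for $i\geq1$\\\hline
$\cL$ & any $q$ & $e_i=\sum_{\|\delta\|=i}\mu(\delta)$\\\hline
$\cN$ & any $q$ & $e_i=\sum_{\rho(\delta)=i}\mu(\delta)$\\\hline
$\cL$ and $\cN$ & $q=p$ & $e_i=2c_{2g}\bigl(g(p-1)+(p+1)i\bigr)$\\\hline
\end{tabular}
\caption{Elementary divisors of $\cL$ and $\cN$.}\label{tabE}
\end{table}
See \S\ref{prime} and \S\ref{linear} for the lattice $\cL$, and \S\ref{alg} for the lattice $\cN$.

\begin{theorem}\label{G}
The index of $\cL$ in $\cN$ is $p^a$, where
$a=\frac12\sum_\delta\mu(\delta)\bigl(\|\delta\|-\rho(\delta)\bigr)$.
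Table \ref{tabG} decides in every case whether $\cL=\cN$.
\end{theorem}

\begin{table}[H]
\begin{tabular}{|c|c|c|}
\hline
Prime & Dimension & $\cL=\cN$ if and only if\\\hline
$p$ odd & $m\geq1$ & $f\le2$\\\hline
$p=2$ & $m\geq2$ & $f\le2$\\\hline
$p=2$ & $m=1$ & $f\le5$\\\hline
\end{tabular}
\caption{Generation by linear subspaces.}\label{tabG}
\end{table}

\begin{example}
Let $X$ be the fourfold of degree $9$ in characteristic $2$, so $q=8$ and $m=2$. Then $(e_0,\dots,e_4)$ is
\[
(8001,10800,8640,1568,120)\ \text{ for }\cL,\qquad
(8001,10802,8640,1566,120)\ \text{ for }\cN.
\]
Both lists add up to the Betti number $29129$. The difference comes from the two types $\pm(1,-1,1)$, and the index is $4$. The same two types show that the lines on the Fermat surface of degree $28$ in characteristic $3$ span a subgroup of index $9$ in the N\'eron--Severi group.
\end{example}

\begin{remark}
For $q=2$ and $m=2,3$, Table \ref{tabE} gives the discriminants $2^2$ and $2^{16}$, up to sign. This agrees with the values $2^2\cdot3$ and $2^{16}\cdot3$ for the primitive parts in \cite{Sh}.
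\end{remark}

\section{Smith normal form}\label{snf}
The next lemma is a version, in terms of a basis, of the counting argument used throughout \cite{PS}, which is taken there from \cite[Lemma 3.1]{DS}.

\begin{lemma}\label{squeeze}
Let $\cO$ be a discrete valuation ring that is a finite extension of $W$, and let $P$ be a square matrix over its field of fractions. Suppose that the entries in row $i$ have valuation at least $a_i\in\bb Z_{\geq0}$, and that $v(\det P)=\sum a_i$. Then the elementary divisors of $P$ are the $p^{a_i}$.
\end{lemma}
\begin{proof}
We have $P=\mathrm{diag}(p^{a_i})U$, where $U$ has entries in $\cO$ and $\det U$ is a unit.
\end{proof}

The submodule argument will be used in the following form.

\begin{lemma}\label{sub}
Let $G$ be a finite group with an abelian subgroup $T$ of order prime to $p$. Let $H=\bigoplus H_\beta$ be a $WG$-module, where the $H_\beta$ are free of rank one over $W$ and afford distinct characters of $T$. If $\beta$ and $\beta'$ occur in the same composition factor of $H/pH$, then $uH_\beta=H_{\beta'}$ for some $u\in WG$.
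\end{lemma}
\begin{proof}
The image of $WG\cdot H_\beta$ in $H/pH$ is a submodule in which $\beta$ occurs. Only one composition factor of $H/pH$ involves $\beta$. It is therefore a factor of this submodule, and so $\beta'$ occurs there too. Now apply the idempotent of $WT$ belonging to $\beta'$.
\end{proof}

\section{The intersection matrix of the generators.}\label{gram}
Let $A\subset\Bbbk^{2g}$ be a subspace of dimension $g$ with $\bb P(A)\subset X$. Then $\sum x_iy_i^q=0$ for all $x,y\in A$. So the Frobenius twist $A^{(q)}$ is the orthogonal complement of $A$ for the dot product, and $A^{(q^2)}=A$. These subspaces are thus the maximal totally isotropic subspaces, or \emph{generators}, of the Hermitian space $\bb F_{q^2}^{2g}$. We use the same letter for a generator and its class.

If $\dim(A\cap A')=t$, the excess intersection formula shows that $A\cdot A'$ is the coefficient of $z^{t-1}$ in $(1+z)^t/(1+dz)$. This is $(1-(-q)^t)/d$. The projections $A^\circ=A-h^m/d$ orthogonal to $h^m$ therefore satisfy
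\begin{equation}\label{int}
A^\circ\cdot A'^\circ=-(-q)^{\dim(A\cap A')}/d.
\end{equation}
Let $\cL^\circ$ be the group spanned by the $A^\circ$.

Choose hyperbolic coordinates $(x,y)\in\bb F_{q^2}^g\oplus\bb F_{q^2}^g$ so that the generators complementary to $A_\infty=\{x=0\}$ are the graphs $A_B=\{y=xB\}$ of the Hermitian $g\times g$ matrices $B$.

\begin{lemma}\label{cell}
We have $h^m\in\cL$ and $\det\cL=d\cdot\det\cL^\circ$. The classes $A_B^\circ$ span $\cL^\circ$.
\end{lemma}
\begin{proof}
Let $A_0$ be a hyperplane of a generator $A$, defined over $\bb F_{q^2}$. Then $X\cap\bb P(A_0^\perp)$ is the union of the $d$ generators containing $A_0$, so their sum is $h^m$. As $h^m\cdot A=1$, the class $h^m$ is part of a basis of $\cL$. This gives the formula for the determinant.

Suppose that $t=\dim(A\cap A_\infty)>0$, and choose $A_0$ not containing $A\cap A_\infty$. Then $\dim(A_0\cap A_\infty)=t-1$. So $A_0^\perp\cap A_\infty$ has dimension $t$, and equals $A\cap A_\infty$. Each of the other $q$ generators $A'\supset A_0$ therefore has $A'\cap A_\infty=A_0\cap A_\infty$. Since $A^\circ=-\sum A'^\circ$, the last assertion follows by induction on $t$.
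\end{proof}

Let $\zeta$ be a primitive $p$th root of unity, and put $\psi_Q(z)=\zeta^{\mathrm{Tr}_{\bb F_Q/\bb F_p}(z)}$. For a Hermitian matrix $B$, define a function on $\bb F_{q^2}^g$ by
\[
\Psi_B(x)=\psi_q\Bigl(\sum_{i,k}B_{ik}x_ix_k^q\Bigr).
\]
We pair functions by $(\varphi,\varphi')=\sum_x\varphi(x)\varphi'(x)$. A function is \emph{invariant} if it is unchanged when $x$ is multiplied by a $d$th root of unity.

\begin{lemma}\label{model}
Let $\cO$ be a discrete valuation ring of characteristic zero containing $\zeta$, and let $\Psi_\cO$ be the $\cO$-span of the $\Psi_B$.
\begin{enumerate}
\item $\Psi_\cO[1/p]$ consists of all invariant functions with values in $\cO[1/p]$.
\item $\cL$ is nondegenerate, and its rank is the middle Betti number of $X$.
\item The Gram matrix of $\cL^\circ$ is equivalent over $\cO$ to $d^{-1}q^{-g}$ times that of $\Psi_\cO$.
\end{enumerate}
\end{lemma}
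\begin{proof}
The matrix $(x_ix_k^q)$ determines $x$ up to a $d$th root of unity. So different orbits give different characters $B\mapsto\Psi_B(x)$ of the additive group of Hermitian matrices. This is a $p$-group, and (1) follows from the orthogonality relations. The invariant functions form a nondegenerate space of dimension $1+(q^{2g}-1)/d=|\fA_{2g}|$.

By diagonalizing $B$ we find $\sum_x\Psi_B(x)=(-q)^{2g-\mathrm{rank}\,B}$. Since $\dim(A_B\cap A_{-B'})=g-\mathrm{rank}(B+B')$, equation \eqref{int} gives
\[
A_B^\circ\cdot A_{-B'}^\circ=-d^{-1}(-q)^{-g}(\Psi_B,\Psi_{B'}).
\]
The Gram matrix of a spanning set is equivalent to that of a basis, bordered by zeros. So the form on $\cL^\circ$ has rank $|\fA_{2g}|$. As the rank of $\cN$ is at most the Betti number, (2) and (3) follow.
\end{proof}

By (2), the generators span the rational middle cohomology of $X$, both $\ell$-adic and crystalline. The integral cohomology is torsion-free. Hence the cycle maps embed $\cN\otimes\bb Z_\ell$ and $\cN\otimes W$ in it.

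\section{When $\ell\neq p$.}\label{prime}
The following result is due to Shimada \cite{Sh}. It takes only a few lines to deduce it from \S\ref{gram}.

\begin{lemma}\label{ell}
For $\ell\neq p$, the lattice $\cL\otimes\bb Z_\ell$ is unimodular, and
$\cL\otimes\bb Z_\ell=\cN\otimes\bb Z_\ell=H^{2m}(X,\bb Z_\ell(m))$.
\end{lemma}
\begin{proof}
Let $\cO$ be the ring of integers of $\bb Q_\ell(\zeta)$. The characteristic functions of the orbits form a basis of $\Psi_\cO$, with Gram matrix $\mathrm{diag}(1,d,\dots,d)$. So $\det\cL^\circ$ is $d^{-1}$ times a unit, and $\det\cL$ is a unit. A unimodular lattice has no proper integral overlattice of the same rank.
\end{proof}

\section{$p$-elementary divisors of $\cL$.}\label{linear}
In this section $\cO=W[\zeta]$.

\subsection{Monomial functions}
The functions $x^b=\prod_i[x_i]^{b_i}$, with $b\in\{0,\dots,q^2-1\}^g$ and $0^0=1$, form a basis of the $\cO$-valued functions on $\bb F_{q^2}^g$. Let $\fB$ be the set of $b$ with $\sum b_i\equiv0\pmod d$. Put $s_p(b)=\sum s_p(b_i)$. For $j\in\bb Z/2f$, let $\kappa_j$ be the sum over $i$ of the digit of $p^j$ in $b_i$.

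Write $b_i=b_i'+qb_i''$ with $0\le b_i',b_i''<q$, and put $\alpha_i=b_i'+1$ and $\alpha_{g+i}=q-b_i''$. This defines a bijection $\fB\to\fA_{2g}$. Let $\delta(b)$ be the type of the image of $b$, and put $\eta_j=\delta_{f-j}(b)$. The column sums of $\alpha$ are $\kappa_j+g(p-1)-\kappa_{j+f}$. So Lemma \ref{types} and antiperiodicity give
\begin{equation}\label{kappa}
\kappa_j-\kappa_{j+f}=p\eta_{j+1}-\eta_j\qquad(j\in\bb Z/2f).
\end{equation}

\begin{lemma}\label{basis}
The module $\Psi_\cO$ has a basis $\{\pi_bx^b\mid b\in\fB\}$, where $\pi_b\in\cO$ has valuation
\[
\nu(b)=\frac{s_p(b)}{2(p-1)}+\frac{\|\delta(b)\|}2.
\]
\end{lemma}
\begin{proof}
Write $\psi_Q(z)=\sum_{u=0}^{Q-1}\gamma_u[z]^u$. Then $\gamma_0=1$, $\gamma_{Q-1}=-Q/(Q-1)$, and the other $\gamma_u$ are the Gauss sums $\sum_{z\ne0}\psi_Q(z)[z]^{-u}$ divided by $Q-1$. By Stickelberger's theorem, $v(\gamma_u)=s_p(u)/(p-1)$ for all $u$.

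Put $z_{ik}=x_ix_k^q$, and expand each factor of
\[
\Psi_B(x)=\prod_i\psi_q(B_{ii}z_{ii})\prod_{i<k}\psi_{q^2}(B_{ik}z_{ik}).
\]
This gives $\Psi_B=\sum_{\mathbf u}B^{\mathbf u}\gamma_{\mathbf u}z^{\mathbf u}$. Here $\mathbf u=(u_{ik})_{i\le k}$ has $0\le u_{ii}<q$ and $0\le u_{ik}<q^2$, the monomials are formed from Teichm\"uller lifts, and $v(\gamma_{\mathbf u})=s_p(\mathbf u)/(p-1)$. The square matrix $(B^{\mathbf u})$ is invertible over $\cO$. Hence $\Psi_\cO$ is spanned by the functions $\gamma_{\mathbf u}z^{\mathbf u}$. Each $z^{\mathbf u}$ equals $x^b$ for some $b\in\fB$. It remains to show that every $b\in\fB$ occurs, and that the least value of $s_p(\mathbf u)$ with $z^{\mathbf u}=x^b$ is $(p-1)\nu(b)$.

\smallskip\noindent\textbf{The lower bound.}
Say that the function $[x_i]^{p^j}$ is a \emph{factor in column $j$}, for $j\in\bb Z/2f$. Each $[z_{ik}]^{p^j}$ has one factor in column $j$ and one in column $j+f$. So $z^{\mathbf u}$ is a product with $n_j$ factors in column $j$, where $n_j=n_{j+f}$ and $\sum n_j=2s_p(\mathbf u)$.

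Replace $p$ equal factors by one factor in the next column, for as long as this is possible. The process ends at the digit expansion of $b$. If $t_j$ carries were made into column $j$, then
\begin{equation}\label{carry}
n_j=\kappa_j+pt_{j+1}-t_j.
\end{equation}
By \eqref{kappa}, the periodic sequence $\xi_j=\eta_j+t_j-t_{j+f}$ satisfies $p\xi_{j+1}=\xi_j$, so it is zero. Thus $t_j+t_{j+f}\geq|\eta_j|$. Summing \eqref{carry} now gives
\[
2s_p(\mathbf u)=s_p(b)+(p-1)\sum_jt_j\geq2(p-1)\nu(b).
\]

\smallskip\noindent\textbf{The bound is attained.}
Given $b\in\fB$, put $t_j=\max(0,-\eta_j)$ and define $n_j$ by \eqref{carry}. Then $n_j=n_{j+f}$ by \eqref{kappa}. One of $t_j$ and $t_{j+f}$ is zero, so $n_j\geq0$.

Choose $j_0$ with $t_{j_0}=0$, and start from the digit expansion of $x^b$. For $j=j_0-1,j_0-2,\dots,j_0-2f+1$ in turn, replace $t_j$ of the factors in column $j$ by $p$ factors each in column $j-1$. This is possible, because column $j$ then contains $\kappa_j+pt_{j+1}=n_j+t_j$ factors. At the end, each column $j$ contains $n_j$ factors.

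Pair the factors in column $j$ with those in column $j+f$. As $z_{ki}=z_{ik}^q$, this writes $x^b$ as a product of $\frac12\sum n_j=(p-1)\nu(b)$ functions $[z_{ik}]^{p^j}$ with $i\le k$. Carrying within each $z_{ik}$ gives $\mathbf u$ with $z^{\mathbf u}=x^b$ and $s_p(\mathbf u)\le(p-1)\nu(b)$.
\end{proof}

\subsection{Elementary divisors}
As $d$ is a unit at $p$, the lattice $\cL\otimes\bb Z_p$ is the orthogonal sum of $\bb Z_ph^m$ and $\cL^\circ\otimes\bb Z_p$. The first summand is unimodular. By Lemmas \ref{model} and \ref{basis}, the second has the same elementary divisors as the matrix
\[
P_{bc}=q^{-g}\pi_b\pi_c\,(x^b,x^c)\qquad(b,c\in\fB).
\]

The entry $P_{bc}$ is zero unless each $b_i+c_i$ is $0$, $q^2-1$ or $2(q^2-1)$. Suppose this is so, with the first value taken $s$ times and the last $s'$ times. Then \eqref{kappa} gives $\delta(c)=-\delta(b)$. Also $s_p(b)+s_p(c)=2f(p-1)(g-s+s')$ and $v((x^b,x^c))=2fs$. Therefore
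\[
v(P_{bc})=\|\delta(b)\|+f(s+s')\geq\|\delta(b)\|.
\]

The pairing is unimodular on the module of all functions, and the monomials indexed by $\fB$ are orthogonal to the other monomials. So $((x^b,x^c))_{b,c\in\fB}$ has unit determinant. The involution $b_i\mapsto q^2-1-b_i$ shows that the average of $s_p(b)$ over $\fB$ is $fg(p-1)$. Hence
\[
v(\det P)=\sum_b(2\nu(b)-fg)=\sum_b\|\delta(b)\|.
\]
By Lemma \ref{squeeze}, the elementary divisors of $P$ are the $p^{\|\delta(b)\|}$. With Lemma \ref{ell}, this proves Theorem \ref{E} for $\cL$.

\section{$p$-elementary divisors of $\cN$.}\label{alg}
We write $H^*(Y)$ for $H^*(Y/W)$. We use that $H^*(Y)[1/p]$ is a Weil cohomology theory \cite{GM}, and that the class of a cycle is integral \cite{Gr}. All the cohomology groups below are torsion-free, so identities between classes may be checked after inverting $p$. In this section, a class is called \emph{algebraic} if it is a $W$-linear combination of classes of cycles.

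Let $T_r$ be the group of diagonal matrices of size $r$ whose entries are $d$th roots of unity. It acts on $X_r$. The following facts are standard.

\begin{lemma}\label{crys}
The module $H^*(X_r)$ is the direct sum of the $Wh^i$, for $0\le i\le r-2$, and of free modules $H_\alpha\subset H^{r-2}(X_r)$ of rank one, for $\alpha\in\fA_r$. An element $t\in T_r$ acts on $H_\alpha$ by $\prod[t_i]^{\alpha_i}$. The cup product pairs $H_\alpha$ perfectly with $H_{-\alpha}$, and
\begin{equation}\label{frob}
FH_\alpha=p^{\frac{r-2}2-\delta_0(\alpha)}H_{p\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
The variety and the action lift to $W$. The Hodge cohomology of the lift is free and its Hodge spectral sequence degenerates \cite{De1}. So the characters and their Hodge types are the same as in characteristic zero. There $H_\alpha$ is spanned by the residue of a form with numerator $\prod x_i^{\alpha_i-1}$ and a pole of order $s=\sum\alpha_i/d$, and it has Hodge type $(r-1-s,s-1)$ (cf. \cite[\S7]{De2}).

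The operator $F$ is semilinear and commutes with $T_r$, so $FH_\alpha\subset H_{p\alpha}$. By the theorem of Mazur and Ogus \cite[Theorem 8.26]{BO}, the reduction modulo $p$ of $F^{-1}(p^iH^{r-2})$ is the $i$th step of the Hodge filtration. So the exponent in \eqref{frob} is $r-1-s$, and $s=\frac r2+\delta_0(\alpha)$.
\end{proof}

An \emph{eigenline} is a submodule $\Lambda=H_{\alpha^1}\otimes\dots\otimes H_{\alpha^s}$ of the middle cohomology of a product $Y=X_{r_1}\times\dots\times X_{r_s}$. Its type is the sum of the types of the $\alpha^k$. We allow $s=0$. Then $Y$ is a point and $\Lambda=W$, of type $0$.

For two such products, a \emph{correspondence} from $Y$ to $Y'$ is a $W$-linear combination of cycles of dimension $\frac12(\dim Y+\dim Y')$ on $Y\times Y'$. It maps the middle cohomology of $Y$ to that of $Y'$, and takes algebraic classes to algebraic classes. Since $p\nmid d$, the projection onto an eigenline is given by a correspondence.

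We write $\Lambda\sim\Lambda'$ if some correspondence maps $\Lambda$ onto $\Lambda'$ and some correspondence maps $\Lambda'$ onto $\Lambda$. This is an equivalence relation, and it is compatible with tensor products. Permuting the entries of $\alpha$ does not change the class of $H_\alpha$. As $X_2$ consists of $d$ points, we also have
\begin{equation}\label{pair}
H_{(a,-a)}\sim W.
\end{equation}

\subsection{Submodule structure}
The group $G=\mathrm U_3(q)\subset\mathrm{GL}_3(\bb F_{q^2})$ acts on $C$ and contains $T_3$.

\begin{lemma}\label{curve}
If $\beta,\beta'\in\fA_3$ have the same type, then $H_\beta\sim H_{\beta'}$.
\end{lemma}
\begin{proof}
By Lemma \ref{sub}, it is enough to show that $\beta$ and $\beta'$ occur in the same composition factor of $H^1(C)/p$. This module is an extension of $H^0(C,\Omega^1)^*$ by $H^0(C,\Omega^1)$. Replacing $\beta,\beta'$ by their negatives and dualizing if necessary, we may assume that both have sum $d$. Up to a twist by the determinant, $H^0(C,\Omega^1)$ is the space $S^{q-2}$ of forms of degree $q-2$, and $\beta$ corresponds to the monomial $\prod x_i^{\beta_i-1}$.

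Let $\ov S^\lambda$ be the part of degree $\lambda$ of $\Bbbk[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p)$. For $0\le\lambda\le3(p-1)$, it is a simple $\mathrm{GL}_3(\Bbbk)$-module with $p$-restricted highest weight (cf. \cite{BS}). By Steinberg's tensor product and restriction theorems \cite{St}, the product of Frobenius twists
\[
\ov S^{\lambda_0}\otimes(\ov S^{\lambda_1})^{(p)}\otimes\dots\otimes(\ov S^{\lambda_{f-1}})^{(p^{f-1})}
\]
is simple for $\mathrm{GL}_3(\Bbbk)$ and remains simple for $\mathrm{SU}_3(q)$, hence for $G$. Its weights are the monomials with exponents less than $q$ and column sums $\lambda_0,\dots,\lambda_{f-1}$. Comparing formal characters, we see that the products with $\sum\lambda_jp^j=q-2$ are the composition factors of $S^{q-2}$. By Lemma \ref{types}, $\beta$ and $\beta'$ have the same column sums.
\end{proof}

\subsection{Joins}
The next lemma is an integral form of part of the inductive structure of Fermat varieties \cite{SK}.

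\begin{lemma}\label{join}
If $\alpha\in\fA_r$ and $\beta\in\fA_s$, then $H_\alpha\otimes H_\beta\sim H_{\alpha*\beta}$.
\end{lemma}
\begin{proof}
Let $\tau:\widetilde X\to X_{r+s}$ be the blow-up of the two disjoint coordinate sections $X_r$ and $X_s$. Then $\widetilde X$ is the hypersurface
\[
u^d\sum x_i^d+w^d\sum y_k^d=0
\]
in a $\bb P^1$-bundle over $\bb P^{r-1}\times\bb P^{s-1}$, with fibre coordinates $(u:w)$. Let $\pi:E\to X_r\times X_s$ be the restriction of this bundle. It is a smooth divisor $\iota:E\to\widetilde X$. The divisor of $\sum x_i^d$ on $\widetilde X$ is $E+dD$, where $D$ is the divisor $w=0$. Hence $E$ has degree $-d$ on the fibres of $\pi$.

Let $\xi$ and $\xi'$ generate $H_\alpha\otimes H_\beta$ and $H_{-\alpha}\otimes H_{-\beta}$. By the self-intersection formula,
\[
\iota_*\pi^*\xi\cdot\iota_*\pi^*\xi'=-d\,(\xi\cdot\xi'),
\]
which is a unit. The cohomology of $\widetilde X$ is the sum of $\tau^*H^*(X_{r+s})$ and of copies of $H^*(X_r)$ and $H^*(X_s)$. On each of these copies, $T_s$ or $T_r$ acts trivially. So the classes $\iota_*\pi^*\xi$ and $\iota_*\pi^*\xi'$, which have characters $\pm(\alpha*\beta)$, are pulled back from $X_{r+s}$.

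It follows that the correspondence $\Gamma=\tau_*\iota_*\pi^*$ satisfies $\Gamma\xi\cdot\Gamma\xi'=-d(\xi\cdot\xi')$. Thus $\Gamma\xi$ generates $H_{\alpha*\beta}$. The transpose of $\Gamma$ is equivariant, and the same equation shows that it maps $\Gamma\xi$ to a unit multiple of $\xi$.
\end{proof}

\begin{lemma}\label{link}
If two eigenlines $\Lambda$ and $\Lambda'$ have the same type, then $\Lambda\sim\Lambda'$.
\end{lemma}
\begin{proof}
By Lemma \ref{join} and \eqref{pair}, we may assume that $\Lambda=H_\alpha$ and $\Lambda'=H_{\alpha'}$. The type determines the parity of the length. After appending pairs $(a,-a)$, we may therefore assume that $\alpha,\alpha'\in\fA_r$ with $r\geq4$.

By Lemma \ref{types}, the two arrays of digits have the same column sums. So one is obtained from the other by a sequence of moves, each of which transfers a unit between two digits in the same column. It suffices to treat one move. After a permutation,
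\[
\alpha=(a,b)*\gamma,\qquad \alpha'=(a',b')*\gamma,
\]
where $(a,b)$ and $(a',b')$ have the same column sums. In particular $a+b=a'+b'$.

\smallskip\noindent\textbf{Case 1: $d\mid a+b$.}
Then $\gamma\in\fA_{r-2}$, and $H_\alpha\sim H_\gamma\sim H_{\alpha'}$.

\smallskip\noindent\textbf{Case 2: $d\nmid a+b$.}
Let $c$ be the residue of $-a-b$. Appending $(c,-c)$ and applying Lemma \ref{join} gives
\[
H_\alpha\sim H_{(a,b,c)}\otimes H_{(-c)*\gamma},\qquad
H_{\alpha'}\sim H_{(a',b',c)}\otimes H_{(-c)*\gamma}.
\]
The two triples have the same type, so Lemma \ref{curve} applies.
\end{proof}

\subsection{Graphs of Frobenius}
For an antiperiodic sequence $\delta$ of integers, put
\[
\sigma_j=-\tfrac12(\delta_j+\dots+\delta_{j+f-1}),\qquad
\epsilon(\delta)=\tfrac12\rho(\delta)-\sigma_0.
\]
The sequence $\sigma$ is antiperiodic, $\sigma_{j+1}-\sigma_j=\delta_j$, and $\max\sigma_j=\frac12\rho(\delta)$. So $\epsilon(\delta)$ is a nonnegative integer, and
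\begin{equation}\label{eps}
\epsilon(\delta)+\epsilon(-\delta)=\rho(\delta).
\end{equation}

\begin{lemma}\label{cycles}
If $\Lambda$ is an eigenline whose type $\delta$ has integer terms, then $p^{\epsilon(\delta)}\Lambda$ consists of algebraic classes.
\end{lemma}
\begin{proof}
By Lemma \ref{link}, it suffices to prove this for one eigenline of type $\delta$. Put $\rho=\rho(\delta)$. If $\rho=0$, then $\delta=0$ and we take $\Lambda=W$.

Suppose that $\rho>0$. Each $\sigma_j$ lies in $\frac\rho2+\bb Z$ and has absolute value at most $\frac\rho2$. So it is a sum of $\rho$ terms $\pm\frac12$. Choosing such terms for $0\le j<f$, we obtain
\[
\sigma=w^1+\dots+w^\rho,
\]
where each $w^k$ is antiperiodic with terms $\pm\frac12$. By Lemma \ref{types}, there is $\beta^k\in\fA_3$ of type $w^k$.

Let $\Fr:C\to C$ be the $\Bbbk$-morphism that raises the coordinates to the power $p$. For $t\in T_3$ we have $\Fr\circ t=t^p\circ\Fr$, so $\Fr^*H_\beta\subset H_{p\beta}$. The operator $F$ is $\Fr^*$ followed by a semilinear bijection of $H^1(C)$. Hence \eqref{frob} gives
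\[
\Fr^*H_{\beta^k}=p^{\frac12-w^k_0}H_{p\beta^k}.
\]
The graph of $\Fr$ on $C\times C$, with the factors suitably ordered, therefore has a component that generates $p^{\frac12-w_0^k}H_{-\beta^k}\otimes H_{p\beta^k}$.

Now take
\[
\Lambda=\bigotimes_{k=1}^\rho\bigl(H_{-\beta^k}\otimes H_{p\beta^k}\bigr)\subset H^{2\rho}(C^{2\rho}).
\]
The $j$th term of its type is $\sum_k(w^k_{j+1}-w^k_j)=\delta_j$. The component in $\Lambda$ of the product of $\rho$ graphs is algebraic. It generates $p^a\Lambda$, where $a=\sum_k(\frac12-w_0^k)=\epsilon(\delta)$.
\end{proof}

\subsection{Elementary divisors}
Let $Y$ be a product of varieties $X_r$. By Lemma \ref{crys} and the K\"unneth formula, $H^{2i}(Y)$ is a direct sum of modules $\Lambda\omega$ of rank one. Here $\Lambda$ is an eigenline on the product of some of the factors, and $\omega$ is a monomial in the hyperplane classes of the others. As $\Lambda$ lies in even degree, its type $\delta(\Lambda)$ has integer terms.

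\begin{lemma}\label{tate}
The algebraic classes in $H^{2i}(Y)$ form the submodule
\[
\mathcal T=\bigoplus p^{\epsilon(\delta(\Lambda))}\Lambda\omega.
\]
The cycle map $CH^i(Y)\otimes\bb Z_p\to H^{2i}(Y)^{F=p^i}$ is surjective.
\end{lemma}
\begin{proof}
Suppose that $Fy=p^iy$, and that $y$ has a nonzero component in $\Lambda\omega$. Put $\delta=\delta(\Lambda)$. Let $\Lambda_j$ be the eigenline obtained by multiplying all the characters of $\Lambda$ by $p^j$, and let $v_j$ be the valuation of the component of $y$ in $\Lambda_j\omega$. By \eqref{frob} we have $v_{j+1}=v_j-\delta_j$. So
\[
0\le v_j=v_0-\sigma_j+\sigma_0\qquad\text{for all }j\geq 0,
\]
which says that $v_0\geq\epsilon(\delta)$. Thus $y\in\mathcal T$.

This applies in particular to the class of a cycle. On the other hand, $\mathcal T$ consists of algebraic classes by Lemma \ref{cycles}. So $H^{2i}(Y)^{F=p^i}$ and the image of the cycle map both have $W$-span $\mathcal T$. Vectors fixed by the semilinear operator $p^{-i}F$ that are independent over $\bb Z_p$ are independent over $W$. As $W$ is faithfully flat over $\bb Z_p$, the cycle map is surjective.
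\end{proof}

For $Y=X$ and $i=m$, we obtain
\[
\cN\otimes W=Wh^m\oplus\bigoplus_{\alpha\in\fA_{2g}}p^{\epsilon(\delta(\alpha))}H_\alpha.
\]
The module $H_\alpha$ pairs perfectly with $H_{-\alpha}$ and is orthogonal to the other summands. By \eqref{eps}, the elementary divisors at $p$ are $1$ and the $p^{\rho(\delta(\alpha))}$. With Lemma \ref{ell}, this proves Theorem \ref{E} for $\cN$. The formula for $e_0$ holds because $\|\delta\|$ and $\rho(\delta)$ vanish only for $\delta=0$. The last row of Table \ref{tabE} holds because both equal $|\delta_0|$ when $f=1$.

\section{When the linear subspaces generate.}\label{equal}
We prove Theorem \ref{G}. The formula for the index follows from Theorem \ref{E} by comparing determinants. So $\cL=\cN$ if and only if $\rho(\delta)=\|\delta\|$ for every admissible $\delta$.

Let $\delta\neq0$, and count the changes of sign cyclically over a period of length $2f$, ignoring zeros. By antiperiodicity, their number is twice an odd number. If it is $2$, then the $f$ consecutive terms starting at the first positive term of a run are all nonnegative, and $\rho(\delta)=\|\delta\|$. Hence $\rho(\delta)<\|\delta\|$ requires at least six changes of sign. This forces $f\geq3$.

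\smallskip\noindent\textbf{Case 1: $p$ is odd or $m\geq2$.}
Here $p+1\le g(p-1)$. For $f\geq3$, the sequence $\delta=(1,-1,1,0,\dots,0)$ is therefore admissible. It has $\|\delta\|=3$ and $\rho(\delta)=1$.

\smallskip\noindent\textbf{Case 2: $p=2$ and $m=1$.}
Here admissibility means $|2\delta_j-\delta_{j+1}|\le2$, so adjacent terms cannot have opposite signs. Six changes of sign need six nonzero terms and six zeros, so $f\geq6$. For $f\geq6$, the sequence $\delta=(1,0,-1,0,1,0,\dots,0)$ is admissible. It has $\|\delta\|=3$ and $\rho(\delta)=1$. \qed

\section{Fermat hypersurfaces of degree dividing $q+1$.}\label{last}
We prove Theorem \ref{T}. Let $Y$ have dimension $n$ and degree $d'$, where $d'\mid d$. Raising the coordinates to the power $d/d'$ defines a finite morphism $\varphi:X_{n+2}\to Y$, of degree prime to $p$.

\smallskip\noindent\textbf{Case 1: the prime $p$.}
Let $y\in H^{2i}(Y/W)$ satisfy $Fy=p^iy$. By Lemma \ref{tate}, $\varphi^*y$ is the class of some $Z\in CH^i(X_{n+2})\otimes\bb Z_p$. Then $y$ is the class of $(\deg\varphi)^{-1}\varphi_*Z$. For a product of hypersurfaces, we apply the same argument to the product of the morphisms $\varphi$.

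\smallskip\noindent\textbf{Case 2: $\ell\neq p$ and $2i\neq n$.}
By the Lefschetz theorem and Poincar\'e duality, $H^{2i}(Y,\bb Z_\ell(i))$ is generated by $h^i$ if $2i<n$, and by the class of a linear subspace of dimension $n-i$ if $2i>n$. Such a subspace exists, since $Y$ contains linear subspaces of dimension $\lfloor n/2\rfloor$.

\smallskip\noindent\textbf{Case 3: $\ell\neq p$ and $2i=n$.}
Let $A\subset Y$ be the linear subspace given by $x_{2k}=\theta x_{2k-1}$ for all $k$, where $\theta^{d'}=-1$. By Lemma \ref{ell}, it suffices to show that the middle cohomology of $Y$ is generated by the class of $A$ and the image of $\varphi_*$. The varieties, the morphism and the subspace all lift to $W$. By smooth and proper base change, it is enough to prove the same statement for integral homology over $\bb C$.

Let $Y_0$ be the section $x_{n+2}=0$, and put $U=Y\setminus Y_0$. There is an exact sequence
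\[
H_n(U,\bb Z)\to H_n(Y,\bb Z)\to H_{n-2}(Y_0,\bb Z)\cong\bb Z,
\]
in which $A$ maps to a generator. By Pham \cite{Ph}, the affine hypersurface $U$ has as a deformation retract the set of points with $x_k^{d'}\in[-1,0]$ for all $k$. This set is the join of $n+1$ copies of $R_{d'}=\{x\in\bb C\mid x^{d'}=-1\}$. So
\[
H_n(U,\bb Z)=\widetilde H_0(R_{d'},\bb Z)^{\otimes(n+1)}.
\]
The same description holds in degree $d$, and $\varphi$ induces the join of the surjections $R_d\to R_{d'}$. Hence the image of $\varphi_*$ contains the image of $H_n(U,\bb Z)$, as required. \qed

\end{document}
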